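\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\im}{Im}

\title{Credit Networks and Random Forests:\\ Monotonicity up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a credit network, a unit payment between two agents succeeds with the probability that a random forest of the network connects them. The monotonicity conjecture says that adding capacity never lowers this probability. It is equivalent to the negative correlation conjecture for random forests, which has been open for over twenty-five years. The known approximations lose a constant factor for each edge that is added, and so they say little about a network that keeps growing.

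We prove the conjecture up to one universal factor in capacity. If every edge of a network is replaced by one of at least $13$ times the capacity, and arbitrary further edges are added, then no connection probability decreases. For integer capacities the factor $8$ suffices, and a probability $p$ then becomes at least $\sqrt p$. As a consequence, on every infinite graph, random forests that percolate at edge weight $\beta$ also percolate at all weights above $13\beta$, and on all supergraphs. We also characterize the graphs that have a percolating phase.

Our proof bounds the connection probability from above and from below by the value of a convex program built from effective conductances, evaluated at two different capacities. This value is monotone by construction.
\end{abstract}

\section{Introduction}

\subsection{Problem Motivation}

Payment channel networks such as Lightning \cite{PD} are built without coordination. Any two agents can open a channel or enlarge an existing one, and nobody else is consulted. A group of agents that pays for its own channels would like a guarantee on the service it receives, whatever the rest of the world later attaches to it.

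The standard model of these systems is the credit network. Its basic performance measure is \emph{liquidity}, the long-run probability that a given payment can be routed. A new channel creates new routes, but it also changes the long-run distribution of balances on the old channels. It is therefore not clear that a new channel helps.

When capacities are integers, payments have unit size and demand is symmetric, liquidity has a combinatorial description. Replace a channel of capacity $k$ by $k$ parallel edges, and choose a uniformly random forest of the resulting multigraph. The liquidity between two agents is the probability that they lie in the same tree \cite{DGGP,GKRZ}. In statistical physics the same measure, with arbitrary edge weights, is called the \emph{arboreal gas}.

\subsection{Monotonicity}

Goel, Khanna, Raghvendra and Zhang \cite{GKRZ} conjectured that adding an edge never lowers liquidity. They showed that this is the same as asking that any two edges of a random forest be negatively correlated, a conjecture of Kahn and of Winkler \cite{Kahn,Pem,GW}.

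Goel and Ramseyer \cite{GR} introduced a continuous version of the model. They proved monotonicity there for small payments, and for payments no larger than the capacity of a direct channel. Their argument works because volumes in the continuous model count spanning trees. Failure rates then become effective resistances, and Rayleigh's monotonicity law applies. In terms of forests, the small payment regime is the limit in which the graph is fixed and all capacities tend to infinity.

We study all capacities and all graphs, where effective resistance no longer describes liquidity. For example, join two agents by $\ell^2$ disjoint paths of length $\ell$ with unit capacities. The resistance between them is $1/\ell$, yet their liquidity is exponentially small in $\ell$.

Our guarantee takes a form familiar from selfish routing. Braess's paradox can be severe, but Roughgarden and Tardos \cite{RT} showed that the whole cost of selfishness is offset by a constant factor in resources. We show that a constant factor in capacity offsets any harm that added channels could do. We do not prove the conjecture itself, which is the same statement with factor $1$.

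\subsection{Our Results}

Write $p_c(x,y)$ for the probability that $x$ and $y$ are connected in a random forest with nonnegative real edge weights $c$. An absent edge has weight $0$. Our results are the following.

\begin{enumerate}
\item \emph{Monotonicity up to a constant} (Theorem \ref{thm:main}). For any two weight functions on the same finite vertex set,
\[
c'\ge 13\,c\quad\Longrightarrow\quad p_{c'}(x,y)\ge p_c(x,y)\quad\text{for all }x,y .
\]
There is no restriction on the graph, on the number or location of the new edges, or on the size of the probabilities.

If $c$ is integral, then $c'\ge 8c$ already gives $p_{c'}\ge\sqrt{p_c}$ (Theorem \ref{thm:integer}). Multiplying capacities by $8$ is the same as dividing the unit of money by $8$. So any network that contains a given credit network serves payments of size $1/8$ at least as reliably as the original serves payments of size $1$.

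\item \emph{A monotone estimate of liquidity} (Theorems \ref{thm:upper} and \ref{thm:lower}). In Section \ref{sec:cert} we define a quantity $\Phi_c(x,y)$ by a convex program whose constraints are effective conductances. It is nondecreasing in $c$, and on every network
\[
\Phi_{c/5}(x,y)\;\le\; p_c(x,y)\;\le\;\Phi_{\hat c}(x,y)^2,\qquad\text{where }\hat c_e=\sqrt{c_e(1+c_e)} .
\]
Thus $\Phi$ takes over the role that effective resistance has in \cite{GR}.

\item \emph{Phase transitions} (Theorem \ref{thm:infinite}). Without monotonicity, the arboreal gas on an infinite graph could in principle enter and leave its percolating phase at arbitrarily large edge weights. We show that, with wired boundary conditions, all transitions lie between a critical weight $\beta_c$ and $13\beta_c$. We give a necessary and sufficient condition for $\beta_c<\infty$ on every locally finite graph. The condition passes to supergraphs, and for bounded degrees it is invariant under rough isometries.
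\end{enumerate}

\subsection{Related Work}

The study of liquidity in credit networks began with Dandekar et al.\ \cite{DGGP}. Goel et al.\ \cite{GKRZ} proved a weak form of monotonicity: a subgraph with edge expansion $h$ has average liquidity at least $1-2/h$, regardless of the rest of the network. Our comparison applies to each pair of agents in any subnetwork.

Negative correlation is known for small graphs \cite{GW}, for several special families \cite{SW,Stark,Gupta,CF}, and on each graph once the edge weight is large enough \cite{CR}. On general graphs, Br\"and\'en and Huh \cite{BH} proved $\PP(e,f\in F)\le 2\,\PP(e\in F)\PP(f\in F)$. Purbhoo \cite{Pur} recently lowered the factor to about $1.6952$, and proved the conjecture for adjacent edges. These bounds control the failure probability when one edge is added. For $m$ new edges they lose a factor exponential in $m$. We know of no earlier comparison for general networks that is independent of $m$.

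We use two facts about forests from the literature. The first is that the forest polynomial is stable in the weights at one vertex \cite{Pur}. The identity behind this also appears in work of Leake and Li \cite{LL}. The second is an integral formula for $p_c$ due to Bauerschmidt, Crawford, Helmuth and Swan \cite{BCHS}, who used it to prove polynomial decay of connections on $\mathbb Z^2$. Percolation at large weights on tori of dimension at least three was later proved by a renormalization group analysis \cite{BCH}.

Changing one exponent in that integral gives the mixing measure of the vertex-reinforced jump process. For that measure, Poudevigne-Auboiron \cite{Poud} proved an exact monotonicity theorem, and Disertori, Spencer and Zirnbauer \cite{DSZ} related moments to effective resistances. Lemma \ref{lem:ward} is an identity of a similar kind. Our upper bound adapts the layering argument of Nash-Williams (see \cite{LP}) and the concavity of resistance \cite{SH}. The constraints that define $\Phi$ are modeled on the equations of the spherical model \cite{BK}.

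\section{The Network Model}\label{sec:model}

A \emph{network} is a finite set $V$ with a capacity $c_{xz}\ge0$ for each unordered pair of distinct vertices. Inequalities between networks hold pair by pair, and $\sum_{xz}$ is a sum over unordered pairs. Parallel edges are treated as one edge whose capacity is their sum. We write $c|U$ for the restriction of $c$ to $U\subseteq V$. To \emph{merge} a set of vertices is to identify them, add parallel capacities and discard loops.

\subsection{Definitions and Basic Properties}

A forest is an acyclic set of edges. Isolated vertices count as trees. Put
\[
c^F=\prod_{e\in F}c_e,\qquad Z(c)=\sum_{F\text{ forest}}c^F,\qquad \PP_c(F)=c^F/Z(c).
\]

\begin{definition}[Liquidity]
The \emph{liquidity} $p_c(x,y)$ is the $\PP_c$-probability that $x$ and $y$ lie in the same tree. For $x\ne y$, the \emph{odds} are $\rho_c(x,y)=p_c(x,y)/(1-p_c(x,y))$.
\end{definition}

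The odds are finite, since the empty forest has positive probability. Both $Z(c)$ and $Z(c)p_c(x,y)$ are multiaffine polynomials in $c$.

\begin{lemma}\label{lem:basic}
Every network has the following properties.
\begin{enumerate}
\item[(a)] $\partial Z/\partial c_{xy}=Z(c)(1-p_c(x,y))$. In particular, raising one capacity by $w$ multiplies $Z$ by a factor between $1$ and $1+w$.
\item[(b)] Let $a,z,b$ be distinct. If $c_{az}\to\infty$ while the other capacities converge, then $p_c(a,b)$ converges to its value in the limiting network with $z$ merged into $a$.
\item[(c)] $p_c(x,b)\ge\dfrac{c_{xz}}{1+c_{xz}}\,p_c(z,b)$ for all $x\neq z$ and all $b$.
\end{enumerate}
\end{lemma}

The proof is in the appendix.

We also view networks electrically. The effective conductance between $y$ and $b$ in a network $k$ is
\[
\C_k(y,b)=\min\Big\{\sum_{xz}k_{xz}(\chi_x-\chi_z)^2:\ |\chi_y-\chi_b|=1\Big\}.
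\]
It is nondecreasing in $k$, and the effective resistance is $R_k=1/\C_k$. Thomson's principle says that $R_k(y,b)$ is the minimum of $\sum_e j_e^2/k_e$ over unit flows $j$ from $y$ to $b$. If $k$ is connected and $\Gamma(k)$ is its spanning tree polynomial, then $\partial\log\Gamma/\partial k_{xz}=R_k(x,z)$. These facts, and Harris's inequality, can be found in \cite{LP}.

Finally, for $\phi:V\to[0,\infty)$ we write $c[\phi]$ for the network with capacities $c_{xz}\phi_x\phi_z$.

\section{From Networks to Continuous Representations}\label{sec:rep}

We need two representations of liquidity. The first gives upper bounds and the second gives lower bounds.

Let $\HH$ be the open upper half-plane. A polynomial is \emph{stable} if it does not vanish when all its variables lie in $\HH$. Fix $a\in V$, put $U=V\setminus\{a\}$, and fix the capacities inside $U$. We regard the capacities $h_z=c_{az}$, for $z\in U$, as complex variables.

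\begin{theorem}[{\cite[Theorem 4.2 and Lemma 5.1]{Pur}}]\label{thm:stable}
$Z$ is a stable polynomial in $h$.
\end{theorem}

The appendix contains a short proof for completeness.

\begin{corollary}\label{cor:pick}
Let $b\in U$. The rational function $h\mapsto\rho_c(a,b)$ maps $\HH^U$ into $\HH$ and $(-\HH)^U$ into $-\HH$. Moreover, $p_c(a,b)$ is nondecreasing in each capacity at $a$.
\end{corollary}

\begin{proof}
Write $Z=h_bA+B$, where $A$ and $B$ do not involve $h_b$. The polynomial $A$ is a nonzero derivative of a stable polynomial, so it is stable. On $\HH^U$ we have $\im(B/A)\ge0$, since otherwise $h_b=-B/A$ would give a zero of $Z$. By Lemma \ref{lem:basic}(a), $1+\rho=h_b+B/A$. This gives the first claim, and conjugation gives the second.

At a real point $h\ge0$ we have $A>0$, so $\rho$ is analytic there. For every vector $u$ with positive entries,
\[
0<\im\rho(h+i\varepsilon u)=\varepsilon\,u\cdot\nabla\rho(h)+O(\varepsilon^2).
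\]
Hence $\nabla\rho(h)\ge0$.
\end{proof}

The last claim is Purbhoo's theorem on adjacent edges. The second representation expresses liquidity as the mean of a random field.

\begin{theorem}[{\cite[Sections 1.1 and 2]{BCHS}}]\label{thm:magic}
Let $c$ be connected and let $b\in V$. Let $t\in\mathbb R^V$ be random, with $t_b=0$ and with density on the other coordinates proportional to
\[
\exp\Big(-\sum_{xz}c_{xz}\cosh(t_x-t_z)-3\sum_x t_x\Big)\,\Gamma\big(c[e^t]\big)^{3/2}.
\]
Then $p_c(y,b)=\E\,e^{t_y}$ for every $y$.
\end{theorem}

We will bound this mean from below through a negative moment, which satisfies an exact identity.

\begin{lemma}\label{lem:ward}
In the setting of Theorem \ref{thm:magic}, for every $y\ne b$,
\[
\E\,e^{-2t_y}=1+5\,\E\,R_{c[e^t]}(y,b).
\]
\end{lemma}

\begin{proof}
Put $k=c[e^t]$ and $(Lf)_x=\sum_zk_{xz}(f_x-f_z)$. Let $M$ be the inverse of $L$ with row and column $b$ deleted, extended by zeros to $V\times V$. Put $v_x=M_{xy}$ and $r_x=M_{xx}=R_k(x,b)$. Whenever $f_b=0$,
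\begin{equation}\label{eq:green}
\sum_x v_x(Lf)_x=\sum_{xz}k_{xz}(v_x-v_z)(f_x-f_z)=f_y .
\end{equation}
We integrate by parts along the vector field $v=v(t)$. Let $\ell$ be the logarithm of the density, and write $\partial_x=\partial/\partial t_x$.

For $x\ne b$ we have $\sum_zk_{xz}(M_{xx}-M_{xz})=1$. Also $R_k(x,z)=r_x+r_z-2M_{xz}$. Therefore
\[
\partial_x\log\Gamma(k)=\sum_zk_{xz}R_k(x,z)=2-(Lr)_x .
\]
Since $-c_{xz}\sinh(t_x-t_z)=\frac12k_{xz}(e^{-2t_x}-e^{-2t_z})$, it follows that $\partial_x\ell=(Lf)_x$ with $f=\frac12(e^{-2t}-1)-\frac32r$. By \eqref{eq:green},
\[
v\cdot\nabla\ell=\tfrac12(e^{-2t_y}-1)-\tfrac32r_y .
\]

Next, $\partial_xM=-M(\partial_xL)M$ gives
\[
\partial_xv_x=-\sum_zk_{xz}(M_{xx}-M_{xz})(v_x-v_z).
\]
The right side is zero for $x=b$. We sum over all $x$ and combine the two terms that belong to each edge. By \eqref{eq:green},
\[
\operatorname{div}v=-\sum_{xz}k_{xz}(r_x-r_z)(v_x-v_z)=-r_y .
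\]

Because $c$ is connected, the density decays doubly exponentially in $\|t\|_\infty$, while $v$, its derivatives and $\nabla\ell$ grow at most exponentially. Hence $\E[\operatorname{div}v+v\cdot\nabla\ell]=0$, which is the claim.
\end{proof}

\section{Liquidity Certificates}\label{sec:cert}

Effective resistance overrates long, thin routes. To correct for this, we give each agent a score that measures how well it is connected to a target $b$, and we discount each channel by the scores of its endpoints. Every agent must then justify its own score in the discounted network.

\begin{definition}[Certificate]
A \emph{certificate} for a network $c$ and a target $b$ is a function $\phi:V\to[0,1]$ with $\phi_b=1$ such that
\begin{equation}\label{eq:cert}
\phi_y^2\le(1-\phi_y^2)\,\C_{c[\phi]}(y,b)\qquad\text{for every }y\ne b.
\end{equation}
We write $\Phi_c(y,b)$ for the largest value of $\phi_y$ over all certificates.
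\end{definition}

The indicator of $b$ is always a certificate, and the set of certificates is compact, so the maximum exists.

\begin{lemma}\label{lem:mono}
If $c\le c'$, then $\Phi_c(y,b)\le\Phi_{c'}(y,b)$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:cert} is nondecreasing in $c$. So a certificate for $c$ is a certificate for $c'$.
\end{proof}

In the variables $u_x=\phi_x^2$, constraint \eqref{eq:cert} reads $u_y/(1-u_y)\le\C_{c[\sqrt u]}(y,b)$. The left side is convex. The right side is a minimum of nonnegative combinations of the concave functions $\sqrt{u_xu_z}$, so it is concave. Thus $\Phi_c^2$ is the value of a convex program with one variable for each agent other than $b$.

\section{Liquidity Analysis and Monotonicity}\label{sec:main}

We first state the conjecture in our notation.

\begin{conjecture}[Monotonicity \cite{GKRZ}]\label{conj}
If $c'\ge c$, then $p_{c'}(x,y)\ge p_c(x,y)$ for all $x,y$.
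\end{conjecture}

By Lemma \ref{lem:basic}(a), this says that $\partial_e\partial_f\log Z\le0$ for all edges $e$ and $f$, which is negative correlation.

\subsection{Liquidity Analysis}

We begin with the upper bound. The first step is a series law. It bounds from below the rate at which the inverse odds grow when we lengthen the edges at one endpoint.

\begin{lemma}\label{lem:series}
Fix a network $c$ on a set $U$ containing $b$. Join a new vertex $a$ to $U$ by finitely many links, at least one to each vertex of $U$. Suppose that link $j$ ends at $z_j$ and has capacity $1/(r_j+\lambda s_j)$, where $r_j\ge0$ and $s_j>0$. Let $f(\lambda)$ be the inverse of the odds between $a$ and $b$. Then for all $\lambda>0$,
\[
f'(\lambda)\ge\frac1I,\qquad\text{where } I=\sum_j\frac{p_c(z_j,b)}{s_j}.
\]
Here $p_c$ is computed in $U$, without the vertex $a$.
\end{lemma}

\begin{proof}
If $\lambda\in\HH$, then the total capacity from $a$ to each vertex of $U$ lies in $-\HH$. By Corollary \ref{cor:pick}, $f(\lambda)\in\HH$. A real rational function that maps $\HH$ into itself has the form
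\[
f(\lambda)=\alpha\lambda+\gamma-\sum_i\frac{m_i}{\lambda-\lambda_i},
\]
with $\alpha,m_i\ge0$ and $\gamma,\lambda_i$ real. There is no pole at any $\lambda>0$, since the odds are positive there. Hence $f'(\lambda)\ge\alpha$.

To find $\alpha$, let $\lambda\to\infty$. Link $j$ has capacity $1/(\lambda s_j)+O(\lambda^{-2})$, and forests with two or more links have total weight $O(\lambda^{-2})$. A forest whose only link is $j$ connects $a$ to $b$ exactly when its part inside $U$ connects $z_j$ to $b$. So the odds are $I/\lambda+O(\lambda^{-2})$, and $\alpha=1/I$.
\end{proof}

We now apply the series law along a sweep through the network. The result is a Dirichlet principle for forests.

\begin{theorem}\label{thm:dirichlet}
Fix $a\ne b$. Let $q_z$ be the maximum of $p_{c|U}(z,b)$ over all sets $U$ that contain $z$ and $b$. Then
\[
\rho_c(a,b)\le\C_k(a,b),\qquad\text{where }k_{xz}=c_{xz}\max(q_x,q_z).
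\]
\end{theorem}

\begin{proof}
Both sides are continuous in $c$, so we may assume that all capacities are positive. By truncation and continuity, it suffices to prove $\rho_c(a,b)\le\sum_{xz}k_{xz}(\chi_x-\chi_z)^2$ for injective $\chi:V\to[0,1]$ with $\chi_a=0$ and $\chi_b=1$.

List the vertices as $a=v_0,v_1,\dots,v_n=b$ in increasing order of $\chi$. Put $\tau_i=\chi_{v_i}$, and for $i<n$ put $\delta_i=\tau_{i+1}-\tau_i$ and $U_i=\{v_{i+1},\dots,v_n\}$. For $\tau\in[\tau_i,\tau_{i+1})$, define a network $N_\tau$ on $\{a\}\cup U_i$ as follows. Inside $U_i$ it agrees with $c$. For each $x\notin U_i$ and $z\in U_i$, it has a link from $a$ to $z$ of capacity
\[
c_{xz}\,\frac{\chi_z-\chi_x}{\chi_z-\tau}.
\]
Let $g(\tau)=1/\rho_{N_\tau}(a,b)$. Note that $N_0=c$.

The function $g$ is continuous on $[0,1)$. Indeed, let $\tau$ increase to $\tau_{i+1}<1$. The capacities of the links to $v_{i+1}$ tend to infinity, and those of the other links tend to their values in $N_{\tau_{i+1}}$. Merging $v_{i+1}$ into $a$ turns each edge $v_{i+1}z$ into a link of capacity $c_{v_{i+1}z}$, which is also its value in $N_{\tau_{i+1}}$. So Lemma \ref{lem:basic}(b) applies.

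On $(\tau_i,\tau_{i+1})$, use Lemma \ref{lem:series} with
\[
\lambda=\tau_{i+1}-\tau,\qquad s_{xz}=\frac1{c_{xz}(\chi_z-\chi_x)},\qquad r_{xz}=(\chi_z-\tau_{i+1})s_{xz}.
\]
Since $p_{c|U_i}(z,b)\le q_z$, we get $-g'(\tau)\ge1/I_i$, where
\[
I_i=\sum_{x\notin U_i,\ z\in U_i}c_{xz}(\chi_z-\chi_x)\,q_z .
\]
We have $g\ge0$ and $\sum_i\delta_i=1$. Integration and the Cauchy--Schwarz inequality give
\[
\frac1{\rho_c(a,b)}=g(0)\ge\sum_i\frac{\delta_i}{I_i}\ge\frac1{\sum_i\delta_iI_i}.
\]
For a pair with $\chi_x<\chi_z$, the lengths $\delta_i$ of the layers in which it appears sum to $\chi_z-\chi_x$. Therefore $\sum_i\delta_iI_i\le\sum_{xz}k_{xz}(\chi_x-\chi_z)^2$.
\end{proof}

This theorem bounds liquidity in a network by liquidities in its subnetworks, and we cannot assume that these are smaller. We get a closed inequality by taking the best liquidity over all subnetworks. Recall that $\hat c_e=\sqrt{c_e(1+c_e)}$.

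\begin{theorem}\label{thm:upper}
Fix $b$, and let $\sigma_y=\max\{p_d(y,b):0\le d\le c\}$. Then $\sqrt\sigma$ is a certificate for $\hat c$ and $b$. In particular,
\[
p_c(y,b)\le\Phi_{\hat c}(y,b)^2 .
\]
\end{theorem}

\begin{proof}
Clearly $\sigma_b=1$. For $y\ne b$, apply Theorem \ref{thm:dirichlet} to a network $d\le c$ that attains $\sigma_y$. Every restriction of $d$, extended by zero capacities, is at most $c$. So $q\le\sigma$, and
\begin{equation}\label{eq:closed}
\frac{\sigma_y}{1-\sigma_y}\le\C_k(y,b),\qquad\text{where }k_{xz}=c_{xz}\max(\sigma_x,\sigma_z).
\end{equation}

Now fix a pair $xz$, and let $d\le c$ attain $\sigma_z$. We may assume that $d_{xz}=c_{xz}$. This is trivial if $z=b$. Otherwise it follows from Corollary \ref{cor:pick}, because the edge $xz$ is incident to $z$. Lemma \ref{lem:basic}(c) then gives
\begin{equation}\label{eq:harnack}
\sigma_x\ge p_d(x,b)\ge\frac{c_{xz}}{1+c_{xz}}\,\sigma_z .
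\end{equation}
The same holds with $x$ and $z$ exchanged. Hence $k_{xz}\le\hat c_{xz}\sqrt{\sigma_x\sigma_z}$, and \eqref{eq:closed} implies \eqref{eq:cert} for $\phi=\sqrt\sigma$ and the network $\hat c$.
\end{proof}

We turn to the lower bound, which follows from Lemma \ref{lem:ward} by a maximum principle.

\begin{theorem}\label{thm:lower}
For every network, $p_c(y,b)\ge\Phi_{c/5}(y,b)$.
\end{theorem}

\begin{proof}
Let $\phi$ be a certificate for $c/5$ and $b$. It vanishes outside the component of $b$, so we may assume that $c$ is connected. Let $t$ be the field of Theorem \ref{thm:magic}, and put
\[
m_x=\E\,e^{-2t_x},\qquad \lambda=\max_x\,m_x\phi_x^2 .
\]
We claim that $\lambda\le1$. This is clear if the maximum is attained at $b$. Suppose that it is attained at $y\ne b$. Then $\phi_y>0$, and \eqref{eq:cert} says that
\[
5R_{c[\phi]}(y,b)\le\phi_y^{-2}-1 .
\]

Let $j$ be the unit current from $y$ to $b$ in $c[\phi]$. It uses only edges with $c_{xz}\phi_x\phi_z>0$. On each such edge, the Cauchy--Schwarz inequality gives
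\[
\E\,e^{-t_x-t_z}\le\sqrt{m_xm_z}\le\frac{\lambda}{\phi_x\phi_z}.
\]
We use $j$ as a test flow in Thomson's principle for the random network $c[e^t]$. Summing over the edges that $j$ uses,
\[
\E\,R_{c[e^t]}(y,b)\le\sum_{xz}\frac{j_{xz}^2}{c_{xz}}\,\E\,e^{-t_x-t_z}\le\lambda\,R_{c[\phi]}(y,b).
\]
By Lemma \ref{lem:ward}, $m_y\le1+\lambda(\phi_y^{-2}-1)$. Multiplying by $\phi_y^2$ gives $\lambda\le\phi_y^2+\lambda(1-\phi_y^2)$, and so $\lambda\le1$.

Finally, Jensen's inequality gives $p_c(x,b)=\E\,e^{t_x}\ge m_x^{-1/2}\ge\phi_x$ for every $x$.
\end{proof}

Two examples show how these bounds are used. First, suppose that $c$ contains a subnetwork on a set $S\ni b$ in which every vertex has resistance at most $R<1/5$ to $b$. Let $\phi$ be $\sqrt{1-5R}$ on $S\setminus\{b\}$ and $0$ outside $S$. This is a certificate for $c/5$. So $p_c(y,b)\ge\sqrt{1-5R}$ for all $y\in S$, whatever the rest of the network is.

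Second, take a finite subgraph of $\mathbb Z^2$ with capacities at most $\beta$. By recurrence, there is a radius $L=L(\beta)$ and, for each $y$, a function $\chi$ supported within distance $L-1$ of $y$, with $\chi_y=1$ and $\sum_{xz}c_{xz}(\chi_x-\chi_z)^2\le1/2$. If $\|y-b\|_1\ge L$, then \eqref{eq:closed} shows that $\sigma_y$ is at most half the maximum of $\sigma$ within distance $L$ of $y$. Hence $p_c(y,b)\le2^{-\lfloor\|y-b\|_1/L\rfloor}$.

\subsection{Monotonicity}

For integer capacities, the two bounds combine directly.

\begin{theorem}\label{thm:integer}
If $c'\ge5\hat c$, then $p_{c'}(x,y)\ge\sqrt{p_c(x,y)}$ for all $x,y$. In particular, this holds if $c$ is integral and $c'\ge8c$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:lower}, Lemma \ref{lem:mono} and Theorem \ref{thm:upper} give $p_{c'}\ge\Phi_{c'/5}\ge\Phi_{\hat c}\ge\sqrt{p_c}$. If $c$ is integral, then $5\hat c\le5\sqrt2\,c\le8c$.
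\end{proof}

For small capacities the ratio $\hat c_e/c_e$ is unbounded. We remove this loss by viewing a weak edge as an edge of fixed capacity that is present only with some probability.

\begin{theorem}[Main theorem]\label{thm:main}
If $c'\ge13c$, then $p_{c'}(x,y)\ge p_c(x,y)$ for all $x,y$.
\end{theorem}

\begin{proof}
Fix $x$ and $y$, and omit them from the notation. Let $S=\{e:0<c_e<1/2\}$. For $\omega\subseteq S$, let $c(\omega)$ be the network that equals $1/2$ on $\omega$, equals $0$ on $S\setminus\omega$, and agrees with $c$ elsewhere. Let $a(\omega)=\widehat{c(\omega)}$, and put
\[
\Psi(\omega)=\Phi_{a(\omega)} .
\]
By Lemma \ref{lem:mono}, $\Psi$ is nondecreasing in $\omega$. Let $\nu$ be the product measure that includes each $e\in S$ with probability $3c_e/(1+c_e)$. We will show that
\[
p_c\le\E_\nu\Psi\le p_{c'} .
\]

For the first inequality, let $\pi$ be the product measure that includes each $e\in S$ with probability $2c_e$. Under $\pi$, the coordinates of $c(\omega)$ are independent and have mean $c$. Since $Z$ and $Zp$ are multiaffine,
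\[
p_c=\frac{\E_\pi\big[Z(c(\omega))\,p_{c(\omega)}\big]}{\E_\pi Z(c(\omega))}\le\frac{\E_\pi\big[Z(c(\omega))\,\Psi(\omega)\big]}{\E_\pi Z(c(\omega))}.
\]
The inequality uses Theorem \ref{thm:upper} and $\Psi^2\le\Psi$. Write $Z(c(\omega))=(3/2)^{|\omega|}Y(\omega)$. By Lemma \ref{lem:basic}(a), $Y$ is nonincreasing. Reweighting $\pi$ by $(3/2)^{|\omega|}$ gives exactly $\nu$. So the last ratio equals $\E_\nu[Y\Psi]/\E_\nu Y$, which is at most $\E_\nu\Psi$ by Harris's inequality.

For the second inequality, we first check that $5\,\E_\nu a(\omega)\le c'$. If $e\in S$, then
\[
5\,\E_\nu a_e(\omega)=5\cdot\frac{\sqrt3}2\cdot\frac{3c_e}{1+c_e}\le\frac{15\sqrt3}2\,c_e\le13c_e .
\]
If $e\notin S$, then $5a_e(\omega)=5\hat c_e\le5\sqrt3\,c_e$. Therefore the network
\[
d(\omega)=c'+5a(\omega)-5\,\E_\nu a
\]
satisfies $d(\omega)\ge5a(\omega)$. By Theorem \ref{thm:lower} and Lemma \ref{lem:mono}, $p_{d(\omega)}\ge\Psi(\omega)$. Under $\nu$, the coordinates of $d(\omega)$ are independent and have mean $c'$. Hence
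\[
p_{c'}=\frac{\E_\nu\big[Z(d(\omega))\,p_{d(\omega)}\big]}{\E_\nu Z(d(\omega))}\ge\frac{\E_\nu\big[Z(d(\omega))\,\Psi(\omega)\big]}{\E_\nu Z(d(\omega))}\ge\E_\nu\Psi .
\]
The last step is Harris's inequality again, since $Z(d(\omega))$ is nondecreasing in $\omega$.
\end{proof}

The theorem can also be stated as a correlation inequality, in which we may condition on any number of edges.

\begin{corollary}
Fix an edge $e$. Suppose that $c'_e=c_e$ and that $c'_f\ge13c_f$ for all $f\ne e$. Then for every edge set $A\not\ni e$ with $\PP_{c'}(A\subseteq F)>0$,
\[
\PP_{c'}(e\in F\mid A\subseteq F)\le\PP_c(e\in F).
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:basic}(a), $\PP_c(e\in F)=c_e/(1+c_e+\rho)$, where $\rho$ denotes the odds between the endpoints of $e$ after $e$ is deleted. So Theorem \ref{thm:main} gives $\PP_{c'}(e\in F)\le\PP_c(e\in F)$. Now send the capacities $c'_f$ with $f\in A$ to infinity.
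\end{proof}

\section{Infinite Networks}\label{sec:infinite}

Let $G=(V,E)$ be an infinite, connected, locally finite graph, with capacity $\beta>0$ on every edge. For a finite set $\Lambda\subset V$, let $G_\Lambda$ be the network in which $V\setminus\Lambda$ is merged into one vertex $b$. This is the wired boundary condition. Put
\[
\theta_\beta(y)=\inf_{\Lambda\ni y}\,p_{G_\Lambda}(y,b).
\]
By Corollary \ref{cor:pick} and Lemma \ref{lem:basic}(b), this infimum is also the limit as $\Lambda$ increases to $V$. We say that $G$ \emph{percolates} at $\beta$ if $\theta_\beta$ is not identically zero. Let $\beta_c(G)\in[0,\infty]$ be the infimum of such $\beta$.

\begin{definition}
Let $\kappa(G)$ be the supremum of all $k\ge0$ for which there is a bounded function $\phi:V\to[0,\infty)$, not identically zero, such that
\begin{equation}\label{eq:kappa}
k\,\phi_y^2\chi_y^2\le\sum_{xz\in E}\phi_x\phi_z(\chi_x-\chi_z)^2
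\end{equation}
for all $y\in V$ and all finitely supported $\chi:V\to\mathbb R$.
\end{definition}

For constant $\phi$, condition \eqref{eq:kappa} says that every vertex has resistance at most $1/k$ to infinity.

\begin{theorem}\label{thm:infinite}
Let $G$ be as above, and write $\beta_c=\beta_c(G)$.
\begin{enumerate}
\item If an infinite connected subgraph of $G$ percolates at $\beta$, then $G$ percolates at every $\beta'\ge13\beta$. In particular, $G$ percolates at every $\beta'>13\beta_c$.
\item We have
\[
\frac{\beta_c}5\le\frac1{\kappa(G)}\le\sqrt{\beta_c(1+\beta_c)} .
\]
In particular, $G$ has a percolating phase if and only if $\kappa(G)>0$.
\item Among graphs of bounded degree, having a percolating phase is invariant under rough isometries.
\end{enumerate}
\end{theorem}

\begin{proof}
For part 1, apply Theorem \ref{thm:main} on the vertex set of each $G_\Lambda$. The smaller network has capacity $\beta$ on the edges of the subgraph and $0$ elsewhere, before merging.

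For part 2, suppose first that $\phi$ satisfies \eqref{eq:kappa} with $k>0$, and let $\beta>5/k$. The condition is unchanged if we scale $\phi$, so we may assume that $(1-\phi_y^2)\beta k/5\ge1$ for all $y$. Restrict $\phi$ to $\Lambda$ and put $\phi_b=1$. This does not lower $\phi_x\phi_z$ on any edge that meets $\Lambda$. So in $G_\Lambda$, with capacities divided by $5$ and discounted by $\phi$, the conductance from $y$ to $b$ is at least $\beta k\phi_y^2/5$. Hence $\phi$ is a certificate, and Theorem \ref{thm:lower} gives $\theta_\beta\ge\phi$. This proves the first inequality.

Conversely, suppose that $G$ percolates at $\beta$. Let $\phi^\Lambda$ be the certificate that Theorem \ref{thm:upper} provides for $G_\Lambda$. It satisfies $\sqrt{\theta_\beta}\le\phi^\Lambda\le1$ on $\Lambda$. Let $\phi$ be a pointwise limit along a subsequence of an exhaustion of $V$. Then $\phi$ is not identically zero. Fix a finitely supported $\chi$. Once $\Lambda$ contains the support of $\chi$ and its neighbors, \eqref{eq:cert} gives
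\[
(\phi^\Lambda_y)^2\chi_y^2\le\sqrt{\beta(1+\beta)}\sum_{xz\in E}\phi^\Lambda_x\phi^\Lambda_z(\chi_x-\chi_z)^2 .
\]
In the limit we obtain \eqref{eq:kappa} with $k=1/\sqrt{\beta(1+\beta)}$. This proves the second inequality.

Part 3 follows from part 2 by a standard comparison of energies, which we give in the appendix.
\end{proof}

\section{Future Work, and a Note on Augmentation}

One might prefer a constant loss in probability to a constant factor in capacity. A statement of that kind, however, is as hard as the conjecture itself.

\begin{proposition}
Suppose that there is a constant $K$ such that $p_{c'}\ge p_c/K$ for all networks $c'\ge c$ and all pairs of vertices. Then Conjecture \ref{conj} holds. The same is true if the hypothesis is $1-p_{c'}\le K(1-p_c)$.
\end{proposition}

\begin{proof}
When two-terminal networks are joined in series, their forests are independent, so liquidities multiply. When they are joined in parallel, a union of forests is a forest exactly when at most one of them connects the terminals, so odds add.

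Suppose that $c'\ge c$ and $p_{c'}<p_c$ for some pair of terminals. If we join enough copies in series, the ratio of liquidities exceeds $K$, and so does the ratio of odds. This contradicts the first hypothesis. If we then join many copies of the result in parallel, the ratio of failure probabilities tends to the ratio of odds. This contradicts the second.
\end{proof}

The main open problem is to replace $13$ by $1$. The upper bound of Theorem \ref{thm:upper} is exact for a single edge, but the lower bound is not, and it accounts for a factor of $5$. Another problem is to find comparisons for events that involve three or more agents, and for payments of several units.

\section{Conclusion}

Liquidity in a credit network is monotone up to a universal factor in capacity. A group of agents that overprovisions its own channels by this factor keeps at least its original liquidity, no matter what the rest of the network does. For random forests, the same inequality can stand in for the negative correlation conjecture in arguments that compare two-point connection probabilities and tolerate a constant change in the edge weights. In particular, it determines which infinite graphs have a percolating phase.

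\appendix

\section{Section \ref{sec:model} Omitted Proofs}

\subsection{Proof of Lemma \ref{lem:basic}}

\begin{proof}
(a) Deleting $xy$ is a bijection from the forests that contain $xy$ to the forests that do not connect $x$ and $y$. This gives the formula. The second claim follows because $Z$ is affine in $c_{xy}$.

(b) Both $Z$ and $Zp_c(a,b)$ are affine in $c_{az}$. The forests that contain $az$ correspond to the forests of the multigraph with $az$ contracted. So the two coefficients of $c_{az}$ are the same two polynomials for the merged network. The first of them is at least $1$, so the ratio converges as claimed.

(c) Let $A$ be the total weight of the forests that connect $z$ to $b$ but do not connect $x$ to $b$. Adding the edge $xz$ maps these injectively to forests that connect $x$ to $b$. Hence $c_{xz}A\le Zp_c(x,b)$. Also $Zp_c(z,b)\le A+Zp_c(x,b)$. The two inequalities give the claim.
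\end{proof}

\section{Section \ref{sec:rep} Omitted Proofs}

\subsection{Proof of Theorem \ref{thm:stable}}

\begin{proof}
We use the identity of \cite{Pur,LL}. For a vector $u$ and a tree $T$, write $u(T)$ for the sum of $u$ over the vertices of $T$. A forest of $V$ consists of a forest of $U$ together with at most one edge from $a$ to each of its trees. Thus
\[
Z=\sum_{F\text{ forest of }U}c^F\prod_{T\text{ tree of }F}\big(1+h(T)\big).
\]
Let $L$ be the Laplacian of $c|U$, and put $u_z=1+h_z$. By the matrix-tree theorem,
\[
D(h):=\det(L+\operatorname{diag}u)=\sum_Fc^F\prod_Tu(T).
\]
This polynomial is stable, since for $h\in\HH^U$ the matrix has positive definite imaginary part. We claim that
\begin{equation}\label{eq:operator}
Z=\prod_{xz\subseteq U}\Big(1-c_{xz}\frac{\partial^2}{\partial h_x\partial h_z}\Big)D .
\end{equation}

Expand the product as a sum over edge sets $A$. The term indexed by $A$ and $F$ vanishes unless the $2|A|$ endpoints of $A$ lie in distinct trees of $F$. In that case $F\cup A$ is a forest with at most one edge of $A$ in each tree. The term equals $(-1)^{|A|}c^{F\cup A}$ times the product of $u(T)$ over the trees with no edge of $A$. Every forest with at most one marked edge in each tree arises exactly once. So a tree $T$ with $|T|$ vertices contributes the factor $u(T)-(|T|-1)=1+h(T)$. This proves \eqref{eq:operator}.

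It remains to check that each operator in \eqref{eq:operator} preserves stability. The Lieb--Sokal lemma (\cite[Lemma 2.3]{LS}, \cite[Lemma 2.1]{BB}) says that if $P(h)+wQ(h)$ is stable in $(h,w)$ and has degree at most one in $h_x$, then $P-\partial Q/\partial h_x$ is stable or zero.

Let $P$ be multiaffine and stable, and put $Q=c_{xz}\,\partial P/\partial h_z$. Then $\im(Q/P)\le0$ on $\HH^U$. Therefore $P+wQ=wP\cdot(1/w+Q/P)$ is stable, and the lemma applies. The result is never zero in our case, because the operators preserve the monomial $\prod_zh_z$.
\end{proof}

\section{Section \ref{sec:infinite} Omitted Proofs}

\subsection{Proof of Theorem \ref{thm:infinite}, part 3}

\begin{proof}
Let $G=(V,E)$ and $G'=(V',E')$ be roughly isometric graphs of bounded degree. Then there are maps $f:V'\to V$ and $g:V\to V'$ and a constant $K$ with the following properties. Each map sends adjacent vertices to vertices at distance at most $K$, and each of $f\circ g$ and $g\circ f$ moves every vertex by at most $K$. In particular, the fibers of $g$ have bounded size.

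Suppose that $G$ percolates at $\beta$. The proof of part 2 gives a nonzero function $\phi$ that satisfies \eqref{eq:kappa} with some $k>0$. By \eqref{eq:harnack}, its values at adjacent vertices differ by a factor of at most $\sqrt{1+1/\beta}$, so it is positive. Put $\phi'=\phi\circ f$. Then $\phi'$ also has bounded ratios at adjacent vertices, and $\phi'_{g(x)}$ is within a constant factor of $\phi_x$.

Write $\mathcal E(\chi)$ for the right side of \eqref{eq:kappa}, and $\mathcal E'(\chi')$ for its analogue for $G'$ and $\phi'$. Given a finitely supported $\chi'$ on $V'$, put $\chi=\chi'\circ g$, which is also finitely supported. For each edge $xz\in E$, choose a path of length at most $K$ from $g(x)$ to $g(z)$. Along this path $\phi'$ is comparable to $\phi_x$, and each edge of $G'$ lies on a bounded number of these paths. By the Cauchy--Schwarz inequality, $\mathcal E(\chi)\le K_1\mathcal E'(\chi')$ for a constant $K_1$.

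Now let $y'\in V'$ and $y=f(y')$. Since $\phi'_{y'}=\phi_y$ and $\chi'_{g(y)}=\chi_y$,
\[
(\phi'_{y'}\chi'_{y'})^2\le2(\phi_y\chi_y)^2+2(\phi'_{y'})^2\big(\chi'_{y'}-\chi'_{g(y)}\big)^2 .
\]
The first term is at most $2K_1\mathcal E'(\chi')/k$. The second is at most a constant times $\mathcal E'(\chi')$, because $y'$ and $g(y)$ are joined by a path of length at most $K$. The constants do not depend on $y'$ or $\chi'$. Hence $\kappa(G')>0$, and $G'$ has a percolating phase by part 2.
\end{proof}

\end{document}
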